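\documentclass[3p,number,sort&compress]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{remark}[theorem]{Remark}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of the Brown-Halmos Theorem\\
for a Pair of Abstract Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be Banach function spaces over the unit circle, with $X$
separable. Karlovich and Shargorodsky proved that if the Riesz projection is
bounded on $Y$, then every bounded operator $A$ with a Toeplitz matrix between
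the abstract Hardy spaces $H[X]$ and $H[Y]$ is a Toeplitz operator, whose
symbol multiplies $X$ into $Y$ with norm at most $\|A\|$. We give a short
proof based on an identity for the Abel means of the shifts of $A$ and on
Fatou's lemma. It uses no associate spaces, weak compactness, or inner
functions, and it shows that this conclusion holds without the assumption on
the Riesz projection.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $m$ be the Lebesgue measure on the unit circle $\T$, normalized by
$m(\T)=1$, and let $L^p:=L^p(\T,m)$. We write $\chi_n(t):=t^n$ for $n\in\Z$
and $\langle f,g\rangle:=\int_\T f\overline{g}\,dm$, so that
$\widehat{f}(n):=\langle f,\chi_n\rangle$ is the $n$-th Fourier coefficient
of $f\in L^1$. The Hilbert transform and the Riesz projection of $f\in L^1$
are given almost everywhere by
\[
(\mathcal{C}f)(e^{i\vartheta})
:=\frac{1}{2\pi}\,\mbox{p.v.}\int_{-\pi}^{\pi}
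f(e^{i\theta})\cot\frac{\vartheta-\theta}{2}\,d\theta,
\qquad
Pf:=\frac{1}{2}\big(f+i\mathcal{C}f+\widehat{f}(0)\big).
\]

Every Banach function space $X$ over $\T$ (see Subsection~\ref{subsec:BFS})
lies in $L^1$ and gives rise to the abstract Hardy space
\[
H[X]:=\{f\in X\ :\ \widehat{f}(n)=0\ \mbox{ for }\ n<0\},
\]
which carries the norm of $X$. Given a second Banach function space $Y$, let
$M(X,Y)$ consist of the measurable functions $a$ with $aX\subset Y$, normed by
\[
\|a\|_{M(X,Y)}:=\sup\{\|af\|_Y\ :\ \|f\|_X\le 1\}.
\]
If $a\in M(X,Y)$ and $f\in H[X]$, then $af\in L^1$, so the function
\[
T_af:=P(af)
\]
is defined almost everywhere. One calls $T_a$ the Toeplitz operator with
symbol $a$. As usual, $\cB(E,F)$ stands for the bounded linear operators from
$E$ to $F$, and $\cB(E):=\cB(E,E)$.

Brown and Halmos \cite[Theorem~4]{BH64} showed that the bounded operators on
$H^2=H[L^2]$ with Toeplitz matrices are precisely the operators $T_a$ with
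$a\in L^\infty$. The case of $H^p$, $1<p<\infty$, can be found in
\cite[Theorem~2.7]{BS06}. Karlovich \cite[Theorem~1]{K17} treated reflexive
spaces $X=Y$ on which $P$ is bounded, and Le\'snik \cite[Theorem~4.2]{L19}
treated pairs of rearrangement-invariant spaces. Karlovich and Shargorodsky
\cite[Theorem~1.2]{KS19} then covered all pairs such that $X$ is separable and
$P\in\cB(Y)$. Our purpose is to give a short proof of their theorem, in the
following stronger form.

\begin{theorem}\label{th:main}
Let $X$ and $Y$ be Banach function spaces over $\T$, with $X$ separable.
Assume that $A\in\cB(H[X],H[Y])$ and that, for some complex numbers $a_n$,
$n\in\Z$,
\begin{equation}\label{eq:matrix}
\langle A\chi_j,\chi_k\rangle=a_{k-j},\qquad j,k\ge 0.
\end{equation}
Then the $a_n$ are the Fourier coefficients of a function $a\in M(X,Y)$, one
has $A=T_a$, and
\begin{equation}\label{eq:lower}
\|a\|_{M(X,Y)}\le\|T_a\|_{\cB(H[X],H[Y])}.
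\end{equation}
If, in addition, $P$ is bounded on $Y$, then
\begin{equation}\label{eq:upper}
\|T_a\|_{\cB(H[X],H[Y])}\le\|P\|_{\cB(Y)}\|a\|_{M(X,Y)}.
\end{equation}
\end{theorem}

Since $M(X,X)=L^\infty$ with equal norms \cite[Theorem~1]{MP89}, the case
$X=Y$ takes the following form.

\begin{corollary}
Let $X$ be any separable Banach function space over $\T$. Every operator
$A\in\cB(H[X])$ satisfying \eqref{eq:matrix} equals $T_a$ for a function $a$
with $\|a\|_{L^\infty}\le\|A\|_{\cB(H[X])}$.
\end{corollary}

The only earlier proof known to us for general pairs $X,Y$ is the one in
\cite{KS19}. Like the proof in \cite{L19}, it obtains the symbol as a weak-*
limit in $Y$, and it estimates $\|af\|_Y$ by testing against trigonometric
polynomials in the associate space $Y'$. For this one has to know that $Y$ is
the dual of a separable space and that the polynomials form a norming set for
$Y$. Both facts are derived from $P\in\cB(Y)$ in \cite[Sections~2--4]{KS19},
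by way of a theorem of Qiu on inner functions, a pointwise estimate for the
Hilbert transform, and weak type inequalities. That proof also relies on the
density of analytic polynomials in $H[X]$, which was obtained in
\cite[Theorem~1.5]{KS18} from the theorems of Hahn-Banach and Smirnov.

We keep the shifted functions $\chi_{-n}A(\chi_nf)$, which go back to Brown
and Halmos, but we do not use duality in $Y$. The symbol is found as the
density of a single bounded functional on $X$. The norm estimate comes from
the identity
\begin{equation}\label{eq:key}
(1-r)\sum_{n=0}^\infty r^n\chi_{-n}A(\chi_nf)=Af+\Pi_r(af-Af),
\qquad 0<r<1,
\end{equation}
where $f$ is an analytic polynomial and $\Pi_r$ is convolution with the
Poisson kernel. The left-hand side is an average of functions whose norms in
$Y$ are at most $\|A\|\,\|f\|_X$, and the right-hand side tends to $af$ almost
everywhere as $r\to1$. Fatou's lemma then bounds $\|af\|_Y$. No information
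about the action of $P$ or $\Pi_r$ on $Y$ is required.

Section~\ref{sec:preliminaries} states the textbook convergence theorems that
we need and deduces from them the density of polynomials.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{th:main} and a
remark showing that the separability of $X$ is necessary. No result of
\cite{KS18} or \cite{KS19} is assumed.

\section{Preliminaries}\label{sec:preliminaries}
\subsection{Banach function spaces}\label{subsec:BFS}
As in \cite{KS19}, we use the definition of
\cite[Chap.~1, Section~1]{BS88}. Thus a Banach function space over $\T$ is a
Banach space $X$ of measurable functions, identified when equal a.e., with the
following properties, in which $\|f\|_X:=\infty$ for $f\notin X$:
\begin{enumerate}
\item[(i)] if $|g|\le|f|$ a.e., then $\|g\|_X\le\|f\|_X$;
\item[(ii)] if $0\le f_n\uparrow f$ a.e., then $\|f_n\|_X\uparrow\|f\|_X$;
\item[(iii)] $1\in X$, and $\|f\|_{L^1}\le C_X\|f\|_X$ for a constant $C_X$
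and all $f\in X$.
\end{enumerate}
In particular, the embeddings $L^\infty\subset X\subset L^1$ are continuous,
and multiplication by $\chi_n$ is an isometry of $X$. Fatou's lemma and the
dominated convergence theorem have the following standard versions.

\begin{lemma}\label{le:convergence}
Let $X$ be a Banach function space over $\T$, let $f_n\in X$, and let
$f_n\to f$ a.e.
\begin{enumerate}
\item[{\rm(a)}] One has $\|f\|_X\le\liminf_{n\to\infty}\|f_n\|_X$.
\item[{\rm(b)}] If $X$ is separable and $|f_n|\le g$ for some $g\in X$ and
all $n$, then $\|f_n-f\|_X\to0$.
\end{enumerate}
\end{lemma}

Part (a) follows on applying (i) and (ii) to $\inf_{k\ge n}|f_k|$. For part
(b), see \cite[Chap.~1, Proposition~3.6 and Corollary~5.6]{BS88}. Limits in a
continuous parameter will always be taken along a sequence.

\subsection{Poisson integrals and the Riesz projection}
For $f\in L^1$ and $0<r<1$, consider the uniformly convergent series
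\[
\Pi_rf:=\sum_{k\in\Z}r^{|k|}\widehat{f}(k)\chi_k,
\qquad
\Pi_r^+f:=\sum_{k\ge0}r^k\widehat{f}(k)\chi_k.
\]
If $P_r$ and $Q_r$ are the Poisson and the conjugate Poisson kernels, then
$\Pi_rf=f*P_r$ and $2\Pi_r^+f=f*P_r+if*Q_r+\widehat{f}(0)$. Since $P_r\ge0$
and $Q_r$ is real,
\begin{equation}\label{eq:positivity}
|\Pi_rf|\le\Pi_r|f|\le2\operatorname{Re}\Pi_r^+|f|.
\end{equation}
The classical theorems of Fatou and Privalov say that $f*P_r\to f$ and
$f*Q_r\to\mathcal{C}f$ a.e. (see \cite[Chap.~I, Section~5 and Chap.~III,
Section~1]{G07}). In our notation, they read as follows.

\begin{theorem}\label{th:radial}
If $f\in L^1$, then $Pf$ is finite a.e., and $\Pi_rf\to f$ and
$\Pi_r^+f\to Pf$ a.e. as $r\to1$.
\end{theorem}

\subsection{Density of polynomials}
Let $\cP$ and $\cP_A$ be the linear spans of $\{\chi_n\}_{n\in\Z}$ and
$\{\chi_n\}_{n\ge0}$, respectively. The first assertion of the next lemma is
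well known, and the second is \cite[Theorem~1.5]{KS18}. We prove both at once
by the familiar device of damping with an outer function.

\begin{lemma}\label{le:density}
Let $X$ be a separable Banach function space over $\T$. Then $\cP$ is dense in
$X$, and $\cP_A$ is dense in $H[X]$.
\end{lemma}
\begin{proof}
Let $f\in X$. Put $\cQ:=\cP_A$ if $f\in H[X]$ and $\cQ:=\cP$ otherwise. We
show that $f$ belongs to the closure $Z$ of $\cQ$ in $X$.

The functions $\varphi_r:=\Pi_rf$ and $\psi_r:=2\Pi_r^+|f|$ lie in the uniform
closure of $\cQ$, which is a unital Banach algebra contained in $Z$. Hence
$\varphi_re^{-\eps\psi_r}\in Z$ for every $\eps>0$. By \eqref{eq:positivity},
\[
|\varphi_re^{-\eps\psi_r}|\le|\varphi_r|e^{-\eps|\varphi_r|}\le1/\eps.
\]
Letting $r\to1$, we get from Theorem~\ref{th:radial} and
Lemma~\ref{le:convergence}(b) that $fe^{-\eps\psi}\in Z$, where
$\psi:=2P|f|$ is finite a.e. and $\operatorname{Re}\psi\ge0$. The functions
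$fe^{-\eps\psi}$ are dominated by $|f|$ and tend to $f$ a.e. as $\eps\to0$.
So $f\in Z$, again by Lemma~\ref{le:convergence}(b).
\qed
\end{proof}

\section{Proof of the main result}\label{sec:proof}
Let $X$, $Y$, and $A$ be as in Theorem~\ref{th:main}, and write
$\|A\|:=\|A\|_{\cB(H[X],H[Y])}$.

\subsection{Construction of the symbol}
Define a linear functional $\ell$ on $\cP$ by $\ell(\chi_j):=a_{-j}$,
$j\in\Z$. Given $f\in\cP$, choose $n\ge0$ with $\chi_nf\in\cP_A$. By
\eqref{eq:matrix}, $\ell(f)=\langle A(\chi_nf),\chi_n\rangle$, and therefore
\[
|\ell(f)|\le\|A(\chi_nf)\|_{L^1}\le C_Y\|A\|\,\|f\|_X.
\]
By Lemma~\ref{le:density}, $\ell$ extends to a bounded functional on $X$.

We represent $\ell$ in the usual way (cf.\ \cite[Chap.~1, Theorem~4.1]{BS88}).
Let $\I_E$ be the indicator of a measurable set $E$. The set function
$E\mapsto\ell(\I_E)$ vanishes on null sets and is countably additive by
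Lemma~\ref{le:convergence}(b). The Radon-Nikodym theorem provides $a\in L^1$
such that $\ell(f)=\int_\T af\,dm$ for all simple $f$, and hence, by uniform
approximation, for all $f\in L^\infty$. In particular,
\[
\widehat{a}(n)=\ell(\chi_{-n})=a_n,\qquad n\in\Z.
\]
By linearity, \eqref{eq:matrix} now says that every $f\in\cP_A$ satisfies
\begin{equation}\label{eq:coefficients}
\widehat{Af}(k)=\widehat{af}(k),\qquad k\ge0.
\end{equation}

\subsection{The multiplier estimate}
We claim that
\begin{equation}\label{eq:multiplier}
\|af\|_Y\le\|A\|\,\|f\|_X,\qquad f\in X.
\end{equation}
First let $f\in\cP_A$. For $n\ge0$ and $0<r<1$, put
\[
u_n:=\chi_{-n}A(\chi_nf),\qquad v_r:=(1-r)\sum_{n=0}^\infty r^nu_n.
\]
Since $\|u_n\|_Y\le\|A\|\,\|f\|_X$, the series converges in $Y$, hence in
$L^1$, and $\|v_r\|_Y\le\|A\|\,\|f\|_X$. Applying \eqref{eq:coefficients} to
$\chi_nf$ and recalling that $A(\chi_nf)\in H[Y]$, we find
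\[
\widehat{u_n}(k)=
\begin{cases}
\widehat{af}(k), & k\ge-n,\\
0, & k<-n,
\end{cases}
\qquad\mbox{whence}\qquad
\widehat{v_r}(k)=
\begin{cases}
\widehat{af}(k), & k\ge0,\\
r^{|k|}\,\widehat{af}(k), & k<0.
\end{cases}
\]
The case $n=0$ of the first formula shows that $Af+\Pi_r(af-Af)$ has the same
Fourier coefficients as $v_r$. These two integrable functions are therefore
equal, which is \eqref{eq:key}. By Theorem~\ref{th:radial},
\[
v_r\to Af+(af-Af)=af\quad\mbox{a.e. as}\quad r\to1,
\]
and Lemma~\ref{le:convergence}(a), applied in $Y$, gives
\eqref{eq:multiplier} for $f\in\cP_A$.

Neither side of \eqref{eq:multiplier} changes when $f$ is multiplied by
$\chi_n$, so the inequality holds for all $f\in\cP$. Finally, let $f\in X$.
By Lemma~\ref{le:density}, there are $p_n\in\cP$ converging to $f$ in $X$, and
thus in $L^1$. Passing to a subsequence, we may assume that $p_n\to f$ a.e.
Then Lemma~\ref{le:convergence}(a) yields
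\[
\|af\|_Y\le\liminf_{n\to\infty}\|ap_n\|_Y\le\|A\|\,\|f\|_X.
\]
This proves \eqref{eq:multiplier}. In other words, $a\in M(X,Y)$ and
$\|a\|_{M(X,Y)}\le\|A\|$.

\subsection{End of the proof of Theorem~\ref{th:main}}
Both sides of \eqref{eq:coefficients} are continuous functionals of
$f\in H[X]$, in view of \eqref{eq:multiplier} and the embedding
$Y\subset L^1$. By Lemma~\ref{le:density}, equality \eqref{eq:coefficients}
extends to all $f\in H[X]$. Since $\widehat{Af}(k)=0$ for $k<0$, it follows
that
\[
\Pi_r(Af)=\Pi_r^+(af),\qquad 0<r<1.
\]
Letting $r\to1$ and using Theorem~\ref{th:radial}, we obtain $Af=P(af)$.
(This passage from Fourier coefficients to $P$ is known; cf.\
\cite[Lemma~3.3]{KS25}.) Thus $A=T_a$, and \eqref{eq:multiplier} becomes
\eqref{eq:lower}. If $P\in\cB(Y)$, then
\[
\|T_af\|_Y\le\|P\|_{\cB(Y)}\|af\|_Y
\le\|P\|_{\cB(Y)}\|a\|_{M(X,Y)}\|f\|_X,\qquad f\in H[X],
\]
which is \eqref{eq:upper}.
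\qed

\begin{remark}
If $X$ is not separable, then the conclusion of Theorem~\ref{th:main} fails
for every $Y$. Indeed, each $f\in X$ with $f\ge1$ has $\log f\in L^1$, so
$f=|h|$ for an outer function $h\in H^1$ (see
\cite[Chap.~II, Section~4]{G07}), and $h\in H[X]$ by (i). Such functions $f$
span $X$, and the map $h\mapsto|h|$ is continuous in $X$. Hence $H[X]$ is not
separable either. The Hahn-Banach theorem then gives a nonzero bounded
functional $\Lambda$ on $H[X]$ that vanishes on $\cP_A$. The operator
$Af:=\Lambda(f)\chi_0$ belongs to $\cB(H[X],H[Y])$ and satisfies
\eqref{eq:matrix} with all $a_n=0$, but $A\ne0=T_0$.
\end{remark}

\end{document}
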